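# Every eigenvalue of the Montgomery operator has a unique critical point: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helffer and Léautaud proved that, for $j=1$ and for large $j$, the $j$-th eigenvalue of $-\frac{d^2}{dt^2}+(\frac{t^2}{2}-\alpha)^2$ has a unique critical point in $\alpha$, and that it is a nondegenerate minimum. We give a short proof that works for every $j$, which settles their conjecture. It rests on an exact formula for the second derivative at a critical point. We also give an elementary proof of their asymptotic formulas, with remainder $O(j^{-2})$.

## 1. Introduction

Let $\lambda_1(\alpha)<\lambda_2(\alpha)<\cdots$ be the eigenvalues on $L^2(\mathbb R)$ of
$$H(\alpha)=-\frac{d^2}{dt^2}+W^2,\qquad W=\frac{t^2}{2}-\alpha .$$

### Known results

Montgomery [M] conjectured that $\lambda_1$ has a unique minimum. After work of Pan and Kwek [PK], Helffer [H] proved that this minimum is unique and nondegenerate. Helffer and Persson [HP] extended this to $W=t^{k+1}/(k+1)-\alpha$ with $k$ odd.

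The best results I know of for higher eigenvalues are those of Helffer and Léautaud [HL]. For $E>1$, put $V(x)=(x^2/2-1)^2$, $x_+=\sqrt{2+2\sqrt E}$, and
$$F(E)=\int_0^{x_+}\frac{2-x^2}{\sqrt{E-V}}\,dx,\qquad G(E)=\Big(\int_0^{x_+}\sqrt{E-V}\,dx\Big)\Big(\int_0^{x_+}\frac{dx}{\sqrt{E-V}}\Big)^{-2}.$$
Their Theorems 1.2, 1.4 and 1.5 state the following.

- For $j=1$ and for all sufficiently large $j$, $\lambda_j$ has a unique critical point $\alpha_j$. It is a nondegenerate minimum, and $0<\alpha_1<1$.
- $F$ has a unique zero $E_c$, and $F'(E_c)<0$. As $j\to\infty$, one has $\alpha_j\to\infty$, $\lambda_j(\alpha_j)/\alpha_j^2\to E_c$ and $\lambda_j''(\alpha_j)\to-3F'(E_c)G(E_c)$.

They check the case $j=2$ numerically, and conjecture uniqueness and nondegeneracy for all $j$ [HL, Conjecture 1.6].

### Results

**Theorem A.** *For every $j\ge1$, $\lambda_j$ has exactly one critical point $\alpha_j$. It is the global minimum, $\alpha_j>0$, and $\lambda_j''(\alpha_j)>0$. Moreover $\alpha_1<1$.*

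**Theorem B.** *The function $F$ is smooth on $(1,\infty)$. It has a unique zero $E_c$ there, and $F'(E_c)<0$. As $j\to\infty$, we have $\alpha_j\to\infty$ and*
$$\frac{\lambda_j(\alpha_j)}{\alpha_j^2}=E_c+O(j^{-2}),\qquad \lambda_j''(\alpha_j)=-3F'(E_c)G(E_c)+O(j^{-2}).$$
*Moreover $-3F'(E_c)G(E_c)=E_c/(E_c-1)$.*

These statements contain all three theorems of [HL]. What is new is the validity of Theorem A for all $j$, the remainders and closed form in Theorem B, and the proofs.

The proof in [HL] treats several semiclassical regimes separately. It uses semiclassical measures, Agmon estimates, Bohr–Sommerfeld rules to all orders, and Lagrangian quasimodes differentiated in the semiclassical parameter. None of these is used here. Theorem A follows from one differential identity and one pointwise comparison. Theorem B follows from an integration by parts formula, applied to a few multipliers.

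Several ingredients have antecedents. The function $R$ in Section 2 extends to all $t\ge0$ an argument made at $t=0$ in [PK] and [HP, Lemma 2.4]. Formula (5) was suggested by the convexity theorems of Brascamp and Lieb for ground states [BL]. Formula (10) is a classical hypervirial identity [Hi]. Combining moment recursions with positivity, as in Lemma 1, is the idea of the moment method [HB].

### Standard facts used

We take only the following from Sturm–Liouville theory and analytic perturbation theory [CL, K].

The eigenvalues are simple and smooth in $\alpha$. The $j$-th eigenfunction $u$ is a Schwartz function with exactly $j-1$ zeros. It is even for odd $j$ and odd for even $j$. It can be chosen real and smooth in $\alpha$, with values in the domain $\{u\in H^2:t^4u\in L^2\}$. In particular $u$ is smooth in $(t,\alpha)$, and $\partial_\alpha^nu$ and $\partial_t\partial_\alpha^nu$ are bounded in $t$.

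By parity we work on $[0,\infty)$. All norms, and all integrals without limits, are taken over this half-line, and we normalize $\int u^2=1$. The Feynman–Hellmann formula reads
$$\lambda_j'(\alpha)=-2\int Wu^2 .\tag{1}$$
For functions of space and a parameter, a prime denotes the space derivative and a dot the parameter derivative.

## 2. Proof of Theorem A

Fix $j$ and write $\lambda=\lambda_j$.

### Step 1. A minimum exists

By (1), $\lambda'<0$ for $\alpha\le0$. For $\alpha>0$, let $t_0=\sqrt{2\alpha}$ be the positive zero of $W$.

Since $\|u'\|^2+\|Wu\|^2=\lambda$, we have $u^2\le2\|u\|\|u'\|\le2\sqrt\lambda$, and the set $\{|W|\le2\sqrt\lambda\}$ carries at least $3/4$ of the mass of $u^2$. This set has length at most $8\sqrt\lambda/t_0$, because $|W|\ge t_0|t-t_0|/2$. Hence $3/4\le16\lambda/t_0$, and $\lambda\to\infty$ as $\alpha\to+\infty$.

So $\lambda$ has a global minimum, and all its critical points are positive. It suffices to prove that $\lambda''>0$ at every critical point, since two strict local minima would have a local maximum between them.

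### Step 2. Two auxiliary functions

Put $Q=W^2-\lambda(\alpha)$, so that $u''=Qu$. Define
$$A=u'^2-Qu^2,\qquad B=u\dot u'-u'\dot u .$$
For all $(t,\alpha)$,
$$A'=-Q'u^2,\qquad B'=\dot Qu^2 .\tag{2}$$
Both functions tend to $0$ as $t\to\infty$. By parity, $B(0,\alpha)=0$ for all $\alpha$.

Now let $\alpha_*$ be a critical point. At $\alpha=\alpha_*$, (2) becomes
$$A'=-2tWu^2,\qquad B'=-2Wu^2 .$$
Thus $B$ increases from $0$ on $[0,t_0]$ and decreases to $0$ on $[t_0,\infty)$, so $B\ge0$. The function $R=A-t_0B$ has derivative $-2(t-t_0)Wu^2$, which is negative except at finitely many points. So $R$ decreases strictly to $0$. Consequently $R>0$ and $A=t_0B+R>0$ on $[0,\infty)$.

The function
$$f=B/A$$
is therefore smooth on the open set $\{A>0\}$ of the $(t,\alpha)$-plane, which contains $[0,\infty)\times\{\alpha_*\}$. On this half-line, $0\le f\le1/t_0$.

### Step 3. A formula for the second derivative

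On $\{A>0\}$ let $X=\partial_\alpha+f\partial_t$ and $r=u^2/A$. We claim that
$$f'=r\,XQ,\qquad Xr=r^2\,XQ .\tag{3}$$
The first identity follows from (2), since $Af'=B'-fA'$. For the second, put $m=u'/u$ where $u\ne0$. Then $\dot m=B/u^2$ and $m'=-A/u^2$, so $Xm=0$. (This is the reason for the choice of $f$.) Applying $X$ to $1/r=m^2-Q$ gives $Xr=r^2XQ$, and this extends to the zeros of $u$ by continuity.

Since $\partial_tX=X\partial_t+f'\partial_t$, (3) gives
$$(Xf)'=X(r\,XQ)+f'^2=2f'^2+r\,X(XQ).$$
Now $X(XQ)=\ddot Q+2f\dot Q'+f^2Q''+Q'Xf$. We multiply by $A$ and use $A'=-Q'u^2$ to obtain
$$(A\,Xf)'=2Af'^2+\big(\ddot Q+2f\dot Q'+f^2Q''\big)u^2 .\tag{4}$$
Here $\ddot Q=2-\lambda''$, $\dot Q'=-2t$ and $Q''=2t^2+2W$. The bracket therefore equals $2(1-tf)^2+2Wf^2-\lambda''$.

Integrate (4) over $[0,\infty)$ at $\alpha=\alpha_*$. There is no boundary term at $0$, because $f(0,\alpha)=0$ for all $\alpha$ near $\alpha_*$. There is none at infinity either. Indeed $A\,Xf=XB-f\,XA$, the function $f$ is bounded, and $A'$, $B'$,
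$$\dot A=2u'\dot u'-2Qu\dot u-\dot Qu^2,\qquad \dot B=u\ddot u'-u'\ddot u$$
all tend to $0$. Hence
$$\boxed{\ \tfrac12\lambda''(\alpha_*)=\int(1-tf)^2u^2+\int Af'^2+\int Wf^2u^2 .\ }\tag{5}$$

### Step 4. Positivity

The first integral in (5) is positive, since $1-tf=1$ at $t=0$. The second is nonnegative. For the third, compare
$$f=\frac{B}{t_0B+R}\qquad\text{with}\qquad\Phi(B)=\frac{B}{t_0B+R(t_0)} .$$
Because $R$ decreases, we have $0\le f\le\Phi(B)$ on $[0,t_0]$, where $W\le0$. Likewise $f\ge\Phi(B)\ge0$ on $[t_0,\infty)$, where $W\ge0$. Therefore
$$\int Wf^2u^2\ \ge\ \int W\,\Phi(B)^2u^2=-\frac12\int\Phi(B)^2B'\,dt=0,$$
since $B(0)=B(\infty)=0$. Thus $\lambda''(\alpha_*)>0$.

It remains to show $\alpha_1<1$, which we do as in [HL]. For $j=1$ we have $0<A(0)=(\lambda_1-\alpha_1^2)u(0)^2$. With the trial function $e^{-t^2/(4\alpha_1)}$, this gives
$$\alpha_1^2<\lambda_1(\alpha_1)\le\frac1{4\alpha_1}+\frac34\alpha_1^2,$$
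so $\alpha_1<1$. ∎

**Remark.** Steps 1–4 also show that every eigenvalue has a unique critical point, a nondegenerate minimum, when $W=t^{k+1}/(k+1)-\alpha$ with $k$ odd. Let $t_0$ again be the positive zero of $W$. In Step 1 use $|W|\ge t_0^k|t-t_0|/(k+1)$, and afterwards replace $t_0B$ by $t_0^kB$. The first and third integrands in (5) become $(1-t^kf)^2u^2$ and $WW''f^2u^2$. Since $W''$ is nonnegative and nondecreasing, $WW''\ge W''(t_0)W$, and Step 4 applies.

## 3. Proof of Theorem B

After rescaling, averages against $u^2$ satisfy the same integration by parts identity as classical averages, up to a term of order $h^2$. We deduce that the two averages agree to order $h^2$, and that their parameter derivatives do too.

### 3.1. Classical averages

For $|a|<1$ put $w=x^2/2-a$, $b=\sqrt{2+2a}$, and $p=\sqrt{1-w^2}$ on $[-b,b]$. The substitution $x=b\sin\theta$ gives $w=\sin^2\theta-a\cos^2\theta$ and
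$$I(\phi):=\int_0^b\frac{\phi}{p}\,dx=\sqrt2\int_0^{\pi/2}\frac{\phi(b\sin\theta)}{\sqrt{1+w}}\,d\theta .$$
For smooth $\phi$ this is smooth in $a$. Set
$$T(a)=I(1),\qquad J(a)=I(w),\qquad[\phi]=I(\phi)/T,\qquad L_qg=2qg'+q'g .$$
Since $L_{1-w^2}\,g=2p(pg)'$ and $p(b)=0$,
$$[L_{1-w^2}\,g]=0\qquad\text{for every smooth odd }g.\tag{6}$$

On $[0,1)$ we have
$$J'(a)=-\frac1{\sqrt2}\int_0^{\pi/2}\frac{(2+w)\cos^2\theta}{(1+w)^{3/2}}\,d\theta\le-c<0 .\tag{7}$$
Clearly $J(0)>0$. As $a\uparrow1$, the integrand $\sqrt2\,w/\sqrt{1+w}$ of $J$ decreases to $-\cos2\theta/\sin\theta$, so $J\to-\infty$. Thus $J$ has a unique zero $a_c$ in $(0,1)$.

With $a=E^{-1/2}$, the substitution $x\mapsto E^{1/4}x$ gives
$$F(E)=-2E^{1/4}J(a),\qquad G(E)=E^{5/4}\,[1-w^2]/T(a).$$
So $F$ is smooth, its only zero is $E_c=a_c^{-2}$, and $F'(E_c)=E_c^{-5/4}J'(a_c)<0$. At $a_c$ we have $[w]=0$, and (6) with $g=x$ gives $[w^2]=1/3$. Hence
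$$-3F'(E_c)G(E_c)=-2J'(a_c)/T(a_c).\tag{8}$$

For the closed form, use $(1+a)\cos^2\theta=1-w$ to compute
$$2(1-a^2)J'+T+aJ=\sqrt2\int_0^{\pi/2}\frac{w^2+2w+2a-1}{(1+w)^{3/2}}\,d\theta=0 .$$
The integral vanishes because its integrand is the $\theta$-derivative of $-(1+a)\sin\theta\cos\theta/\sqrt{1+w}$. So the number (8) equals $1/(1-a_c^2)=E_c/(E_c-1)$.

### 3.2. Rescaling and integration by parts

Fix $j$ and put
$$\Lambda=\lambda_j(\alpha_j),\qquad h=\Lambda^{-3/4},\qquad t=\Lambda^{1/4}x,\qquad\alpha=\Lambda^{1/2}a,\qquad a_j=\Lambda^{-1/2}\alpha_j>0 .$$
Then $\Lambda^{-1}H(\alpha)$ becomes $P_a=-h^2\partial_x^2+w^2$, with $w=x^2/2-a$. The number $h$ stays fixed when $a$ varies. The $j$-th eigenvalue $e(a)$ of $P_a$ satisfies
$$e(a_j)=1,\qquad e'(a_j)=0,\qquad e''(a_j)=\lambda_j''(\alpha_j).$$
Let $v$ be the corresponding normalized eigenfunction, and write $\langle\phi\rangle=\int\phi v^2$. Formula (1) becomes
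$$e'(a)=-2\langle w\rangle=2a-\langle x^2\rangle .\tag{9}$$

Put $q=e-w^2$, so that $h^2v''=-qv$. Direct differentiation gives
$$\Big(g\,(h^2v'^2+qv^2)-h^2g'vv'+\tfrac{h^2}2g''v^2\Big)'=\Big(L_qg+\tfrac{h^2}2g'''\Big)v^2 .$$
Suppose that $g$ is smooth on $[0,\infty)$ and that its derivatives grow at most polynomially. Since $v(0)v'(0)=0$, we get
$$\big\langle L_qg+\tfrac{h^2}2g'''\big\rangle=-g(0)\,(h^2v'^2+qv^2)(0)-\tfrac{h^2}2g''(0)\,v(0)^2 .\tag{10}$$
This holds for every eigenpair of $P_a$. The right side vanishes when $g$ is odd.

From now on $j$ is large, and all constants are independent of $j$.

**Lemma 1.** *We have $h=O(1/j)$ and $a_j\le9/10$.*

*Proof.* Take $a=a_j$, so that $q=1-w^2\le1$. By Sturm comparison, the zeros of $v$ are at least $\pi h$ apart. The interval $\{x\ge0:q\ge0\}$ has length at most $2$. Its complement in $[0,\infty)$ consists of at most two intervals, each containing at most one zero. Hence $(j-1)/2\le2/(\pi h)+3$, which proves the first claim.

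Let $m_n=\langle w^n\rangle$, so that $m_1=0$ by (9). Apply (10) to $g=x$, $xw$ and $xw^2$, using $x^2=2(w+a)$. This gives
$$m_2=\tfrac13,\qquad m_3=\tfrac2{15}a+\tfrac3{20}h^2,\qquad7m_4+6am_3=\tfrac53+6ah^2 .$$
By Cauchy–Schwarz, $m_3^2=\langle w(w^2-m_2)\rangle^2\le m_2(m_4-m_2^2)$. That is, $m_4\ge\frac19+3m_3^2$. Inserting this and $m_3\ge\frac2{15}a$ into the third identity, we find
$$\tfrac{88}{75}a^2\le\tfrac89+6ah^2 .$$
Thus $\limsup a_j^2\le25/33<(9/10)^2$. ∎

**Lemma 2.** *At $a=a_j$ we have $\|\dot v\|=O(1/h)$.*

*Proof.* Let $y$ be any normalized eigenfunction of $P_{a_j}$ with eigenvalue $\mu\in[0.9,1.1]$. Put $q=\mu-w^2$, so that $q(0)\ge0.09$ by Lemma 1. Take $g=1/(x+\varepsilon)$ with $\varepsilon=1/20$. For $x\ge0$ we have $g'''<0$ and $x^3-2ax\ge-2$, and so
$$-L_qg=\frac{2q(0)+x^4/2+\varepsilon(x^3-2ax)}{(x+\varepsilon)^2}\ge\frac{0.08+x^4/2}{(x+\varepsilon)^2}\ge c>0 .$$
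Then (10) gives $y(0)^2+h^2y'(0)^2\ge c'>0$.

Two consecutive eigenvalues $\mu_1,\mu_2$ in $[0.9,1.1]$ have eigenfunctions of opposite parity, say $y_1$ even and $y_2$ odd. Integrating the derivative of their Wronskian gives
$$c'h\le h^2|y_1(0)y_2'(0)|=|\mu_1-\mu_2|\,\Big|\int y_1y_2\Big|\le|\mu_1-\mu_2| .$$
So the eigenvalue $1$ is at distance at least $\min(c'h,0.1)$ from the rest of the spectrum. The claim follows, because $\dot v\perp v$, $(P_{a_j}-1)\dot v=2wv$ and $\|wv\|^2=1/3$. ∎

### 3.3. Comparing the two averages

Call a smooth even function $\phi(x)$, possibly depending on $j$, *admissible* if $|\phi^{(n)}|\le C_n(1+x^2)$ for all $n\ge0$, with $C_n$ independent of $j$.

**Lemma 3.** *Let $a=a_j$ and $q=1-w^2$. For admissible $\phi$, there is a smooth odd $g$ with $L_qg=\phi-[\phi]$ and $\|g^{(n)}\|_\infty=O(1)$ for each $n\ge0$.*

*Proof.* Write $q=(b-x)\kappa$, where $\kappa=(b+x)(1+w)/2$ is positive for $x>-b$. On $(-b,\infty)$ define the smooth functions
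$$\chi=\frac{\phi-[\phi]}{\sqrt\kappa},\qquad\gamma(x)=\int_0^1\chi\big(b+\tau^2(x-b)\big)\,d\tau,\qquad g=-\frac{\gamma}{\sqrt\kappa}.$$
Then
$$\gamma+2(x-b)\gamma'=\int_0^1\partial_\tau\Big(\tau\,\chi\big(b+\tau^2(x-b)\big)\Big)d\tau=\chi,$$
and so $L_qg=\sqrt\kappa\,\big(\gamma+2(x-b)\gamma'\big)=\phi-[\phi]$.

On $(-b,b)$ this equation reads $2(pg)'=(\phi-[\phi])/p$. The right side is even and has integral zero over $(0,b)$, while $pg$ vanishes at $b$. Hence $g$ is odd on $(-b,b)$. We replace $g$ by the smooth odd extension of its restriction to $[0,\infty)$.

By Lemma 1, $\kappa$ is a cubic with bounded coefficients, and $\kappa\ge c(1+x)^3$ on $[0,\infty)$. There $\kappa^{-1/2}$ and its derivatives are $O((1+x)^{-3/2})$. Thus $\chi$, $\gamma$ and their derivatives are $O((1+x)^{1/2})$, and the bounds on $g$ follow. ∎

**Lemma 4.** *For admissible $\phi$, held fixed as $a$ varies, we have at $a=a_j$*
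$$\langle\phi\rangle=[\phi]+O(h^2),\qquad\partial_a\langle\phi\rangle=\partial_a[\phi]+O(h^2).$$

*Proof.* Take $g$ from Lemma 3. Then (10) gives $\langle\phi\rangle-[\phi]=-\frac{h^2}2\langle g'''\rangle$, which proves the first claim.

Now keep $g$ fixed, and differentiate (6) and (10) in $a$ at $a_j$. Since $e'(a_j)=0$, both $1-w^2$ and $e(a)-w^2$ have $a$-derivative $2w$ there. The function $\rho=L_{2w}\,g=4wg'+2xg$ is admissible. Averages of constants do not depend on $a$, so we obtain
$$\partial_a[\phi]=-[\rho],\qquad\partial_a\langle\phi\rangle=-\langle\rho\rangle-\tfrac{h^2}2\,\partial_a\langle g'''\rangle .\tag{11}$$

By Lemma 2, $\partial_a\langle g'''\rangle=2\int g'''v\dot v=O(1/h)$. So (11) shows that $\partial_a\langle\phi\rangle=O(1)$ for *every* admissible $\phi$. This applies to $g'''$, so the last term in (11) is in fact $O(h^2)$. Finally $\langle\rho\rangle=[\rho]+O(h^2)$ by the first claim. ∎

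### 3.4. Conclusion

Apply Lemma 4 to $\phi=x^2$, and compare (9) with the identity $-2J/T=2a-[x^2]$. We get
$$0=e'(a_j)=-2(J/T)(a_j)+O(h^2),\qquad e''(a_j)=-2(J/T)'(a_j)+O(h^2).$$
Since $T$ is bounded on $[0,9/10]$, the first relation and (7) give $a_j=a_c+O(h^2)$. Therefore $\alpha_j=a_jh^{-2/3}\to\infty$, and
$$\frac{\lambda_j(\alpha_j)}{\alpha_j^2}=a_j^{-2}=E_c+O(h^2).$$
As $J(a_c)=0$, the second relation and (8) give
$$\lambda_j''(\alpha_j)=-\frac{2J'(a_c)}{T(a_c)}+O(h^2)=-3F'(E_c)G(E_c)+O(h^2).$$
Since $h=O(1/j)$, Theorem B is proved. ∎
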